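# Resampling plug-in estimators without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistency proofs for resampling methods in time series combine a limit theorem for the estimator with a separate assumption on the dependence, such as mixing or Gaussianity. We show that the second ingredient can be dispensed with. Suppose that an estimator, evaluated on finitely many time windows of a stationary sequence, has a joint limit in distribution. Then subsampling is consistent for all block lengths $b=o(n)$ if and only if the limit of the root is independent of the shift-invariant events of the limit field. In particular, one and the same confidence interval is asymptotically exact for quasi-Hadamard differentiable functionals under short and long memory. Averaging over block lengths gives exact coverage for non-ergodic limits too. For Brownian limits we obtain consistency of the block bootstrap. Finally, for every stationary Gaussian sequence we determine the block lengths for which subsampling works for all measurable statistics, and we show that all $b=o(n)$ have this property for non-Gaussian fractional ARIMA processes with smooth innovations.

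**Keywords:** Block bootstrap; Ergodicity; Long memory; Quasi-Hadamard differentiability; Self-normalization; Subsampling.

## 1 Introduction

Resampling approximates the error distribution of an estimator from a single sample. For a plug-in estimator $f(\widehat F_n)$, Beutner and Zähle (2016a) showed that bootstrap consistency is inherited from the empirical process whenever $f$ is quasi-Hadamard differentiable; see Beutner and Zähle (2016b) for an almost sure version. It then remains to justify the resampling scheme for the data at hand. The result for dependent data in the first paper requires $\beta$-mixing at a polynomial rate and block lengths $O(n^\gamma)$ with $\gamma<1/2$. The limit theory of the same estimators reaches much further, for instance to linear processes with long memory (Beutner, Wu and Zähle, 2012).

For independent data there is no such gap. By Giné and Zinn (1990), the central limit theorem for the empirical process implies its bootstrap version. It is natural to ask whether, for stationary data too, a limit theorem justifies resampling by itself.

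Under strong mixing, subsampling is consistent for every statistic with a limit law and all block lengths $b=o(n)$ (Politis and Romano, 1994). Without mixing, the problem has been treated model by model. The block bootstrap fails for the non-Gaussian limits that arise under long memory (Lahiri, 1993). Subsampling of the mean was justified by Hall, Jing and Lahiri (1998) for functions of Gaussian sequences, by Nordman and Lahiri (2005) for linear processes, and by Zhang, Ho, Wendler and Wu (2013) for functions of linear processes. Bai, Taqqu and Zhang (2016) assume an invariance principle together with a bound on the canonical correlations of an underlying Gaussian sequence. General statistics of functions of Gaussian sequences were treated by Betken and Wendler (2018) for restricted block lengths. Bai and Taqqu (2017) reached all $b=o(n)$ when the spectral density is a regular perturbation of the fractional ARIMA density.

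In this article we answer the question for general stationary sequences. Our main result, Theorem 3.1, assumes joint convergence of the estimator on finitely many windows. It gives a necessary and sufficient condition for consistency of subsampling in terms of the limit alone. The condition holds for every ergodic limit, including Brownian motion, Hermite processes and linear fractional stable motions. When it fails, an average over block lengths still gives asymptotically exact confidence intervals.

The mechanism is simple. The usual proofs bound the dependence of two windows of length $b$ at all lags up to $n$. This is far beyond the range described by a limit theorem at scale $b$. However, the standard deviation of a stationary sum is subadditive. So it suffices to control the lags up to $Kb$ for fixed $K$, and these the limit theorem does describe. Subadditivity is a standard device of ergodic theory, but we are not aware of this use of it.

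We also treat statistics for which no joint limit is available. For Gaussian sequences we find the exact spectral condition under which a block length works for all statistics. For non-Gaussian linear processes we prove an analogue of the theorem of Bai and Taqqu (2017).

Section 2 fixes the setting and Section 3 states the main result. Section 4 applies it to plug-in estimators. Section 5 treats the block bootstrap, Gaussian sequences and linear processes. The main result is proved in Section 6. The Appendix contains a polynomial inequality.

## 2 Basic definitions

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence in a measurable space $S$, and let $\theta\in\mathbb R$. Let $t_b:S^b\to\mathbb R$ and $v_b:S^b\to[0,\infty)$, $b\in\mathbb N$, be measurable. For integers $i<k$ put
$$T(i,k):=t_{k-i}(X_{i+1},\dots,X_k),\qquad V(i,k):=v_{k-i}(X_{i+1},\dots,X_k),\qquad R(i,k):=\frac{T(i,k)-\theta}{V(i,k)},$$
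where $x/0:=0$. We write $T_n,V_n,R_n$ for the values at $(0,n)$. Thus $T_n$ estimates $\theta$, $V_n$ is a normalizer, and $R_n$ is the root.

If the rate of convergence $a_n$ is known, one may take $v_b:=1/a_b$. Otherwise one may self-normalize (cf. Shao, 2010). For example, fix $m\ge2$ and put
$$V(i,k):=\sum_{l=1}^m\big|T(i_{l-1},i_l)-T(i,k)\big|,\qquad i_l:=i+\lfloor l(k-i)/m\rfloor,\tag{1}$$
with $V(i,k):=0$ if $k-i<m$.

The subsampling distribution and its average over $J\le\log_2n$ block lengths are
$$\widehat L_{n,b}:=\frac1{n-b+1}\sum_{i=0}^{n-b}\delta_{(T(i,i+b)-T_n)/V(i,i+b)},\qquad \widehat M_{n,J}:=\frac1J\sum_{j=1}^J\widehat L_{n,\lfloor n2^{-j}\rfloor}.$$
A sequence $(b_n)$ is *admissible* if $b_n\to\infty$ and $b_n/n\to0$. Fix $\alpha\in(0,1)$. Each probability measure $L$ on $\mathbb R$ defines the confidence interval
$$C_n(L):=\big\{\vartheta:\ \alpha/2\le L\big((-\infty,(T_n-\vartheta)/V_n]\big)\le1-\alpha/2\big\}.$$

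We write $\leadsto$ for convergence in distribution. Convergence of random measures in probability refers to the bounded Lipschitz distance $d_{\rm BL}$. For a deterministic limit on a separable metric space, it is equivalent to convergence in probability of the integral of every bounded Lipschitz function.

**Definition 2.1 (Scaling limit).** Let $(a_n)$ be regularly varying with index $\kappa>0$, and put $\zeta_n(i,k):=a_n\big(T(i,k)-\theta,\,V(i,k)\big)$. A random field $\zeta=(\xi,\eta)$ indexed by the real pairs $s<t$ is the *scaling limit* of $(T,V)$ if $\eta(0,1)>0$ a.s. and
$$\big(\zeta_n(i_n^l,k_n^l)\big)_{l\le q}\leadsto\big(\zeta(s_l,t_l)\big)_{l\le q}$$
for all $q\in\mathbb N$ and all integer sequences with $i_n^l/n\to s_l$ and $k_n^l/n\to t_l>s_l$.

This is a finite-dimensional requirement. No tightness in a path space is involved.

**Lemma 2.2.** *A scaling limit is continuous in probability. Its law is invariant under the shifts $\zeta\mapsto\zeta(\cdot+u,\cdot+u)$, $u\in\mathbb R$, and under the dilations $\zeta\mapsto c^\kappa\zeta(c\,\cdot,c\,\cdot)$, $c>0$.*

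**Proof.** The invariances follow from stationarity and from $a_{\lfloor cn\rfloor}/a_n\to c^\kappa$. Let $(s_j,t_j)\to(s,t)$. Choose $n_j\uparrow\infty$ so fast that the law of
$$\big(\zeta_{n_j}(\lfloor n_js_j\rfloor,\lfloor n_jt_j\rfloor),\ \zeta_{n_j}(\lfloor n_js\rfloor,\lfloor n_jt\rfloor)\big)$$
is within $1/j$ of the law of $(\zeta(s_j,t_j),\zeta(s,t))$. By Definition 2.1 the former law tends to that of $(\zeta(s,t),\zeta(s,t))$. Hence $\zeta(s_j,t_j)\to\zeta(s,t)$ in probability. □

In particular $\eta(s,t)>0$ a.s. for all $s<t$. Put $\rho(s,t):=\xi(s,t)/\eta(s,t)$ and $\rho:=\rho(0,1)$, so that $R_n\leadsto\rho$. We realize $\zeta$ on its canonical space. Let $\mathcal I$ be the $\sigma$-algebra of events that are a.s. invariant under every shift. The limit is *ergodic* if $\mathcal I$ is trivial.

## 3 Abstract resampling theorem

**Theorem 3.1 (Resampling from a scaling limit).** *Assume that $(T,V)$ has a scaling limit, and consider the conditions:*

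- *(a) $\rho$ is independent of $\mathcal I$. This is the case if the limit is ergodic.*
- *(b) The distribution function of $\rho$ is continuous.*
- *(c) $\mathbb P[\rho(0,1)=\rho(k,k+1)]=0$ for every $k\in\mathbb N$.*

*Then:*

- *(i) $\widehat L_{n,b_n}\to{\rm law}\{\rho\}$ in probability for every admissible $(b_n)$ if and only if (a) holds.*
- *(ii) If (a) and (b) hold, then $\mathbb P[\theta\in C_n(\widehat L_{n,b_n})]\to1-\alpha$ for every admissible $(b_n)$. The same is true for $C_n(\widehat M_{n,J_n})$ whenever $J_n\to\infty$ and $J_n\le\log_2n$.*
- *(iii) If (c) holds, then, whether or not (a) holds,*
$$\lim_{J\to\infty}\limsup_{n\to\infty}\big|\mathbb P[\theta\in C_n(\widehat M_{n,J})]-(1-\alpha)\big|=0.$$

With $V$ as in (1), the intervals use neither the rate nor the form of the limit. With $J_n=\lfloor\log_2n\rfloor$ in (ii), no block length has to be chosen either.

By (iii), a scaling limit without ties suffices for asymptotically exact inference if $J_n\to\infty$ slowly enough. How slowly may depend on the process. The logarithmic average resembles the one in the almost sure central limit theorem (Lacey and Philipp, 1990), which Denker and Tabacu (2015) used to estimate quantiles.

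Part (i) rests on a criterion that needs only a marginal limit. Let $r_b$ be measurable maps from $S^b$ to a separable metric space, and put
$$R_{b,i}:=r_b(X_{i+1},\dots,X_{i+b}),\qquad L_{n,b}:=\frac1{n-b+1}\sum_{i=0}^{n-b}\delta_{R_{b,i}},\qquad \sigma_h(b,N)^2:={\rm Var}\Big[\frac1N\sum_{i=0}^{N-1}h(R_{b,i})\Big].\tag{2}$$

**Proposition 3.2.** *Assume $R_{b,0}\leadsto\mu$. Then $L_{n,b_n}\to\mu$ in probability for every admissible $(b_n)$ if and only if*
$$\inf_{K\in\mathbb N}\ \limsup_{b\to\infty}\ \sigma_h(b,Kb)=0\qquad\text{for every bounded Lipschitz function }h.$$

## 4 Application to plug-in estimators of statistical functionals

Let the $X_i$ be real with distribution function $F$, and let $\widehat F_n$ be the empirical distribution function. Let $f$ be a real functional whose domain contains $F$ and all empirical distribution functions. Put $\theta:=f(F)$ and $T_n:=f(\widehat F_n)$, which we assume to be a measurable function of the sample. Let $V$ be given by (1).

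Let $\mathbf E$ be a normed space of functions and $\mathbf E_0\subseteq\mathbf E$. Recall that $f$ is *quasi-Hadamard differentiable* at $F$ tangentially to $\mathbf E_0\langle\mathbf E\rangle$ if there is a continuous map $\dot f$ on $\mathbf E_0$ with
$$\big(f(F+\varepsilon_nu_n)-f(F)\big)/\varepsilon_n\to\dot f(u)$$
whenever $\varepsilon_n\downarrow0$, $u_n\to u\in\mathbf E_0$ in $\mathbf E$, and $F+\varepsilon_nu_n$ lies in the domain of $f$. For a weight function $\phi\ge1$, let $\mathbf D_\phi$ be the space of càdlàg functions $u$ that vanish at $\pm\infty$ and satisfy $\|u\|_\phi:=\sup|u\phi|<\infty$. It carries the open-ball $\sigma$-algebra.

**Corollary 4.1.** *Let $(a_n)$ be regularly varying with index $\kappa\in(0,1)$, and consider the conditions:*

- *(a) $a_n(\widehat F_n-F)$ takes values in $\mathbf D_\phi$ and converges in distribution to a variable with values in a separable measurable subspace $\mathbf C$.*
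- *(b) $f$ is quasi-Hadamard differentiable at $F$ tangentially to $\mathbf C\langle\mathbf D_\phi\rangle$, and $\dot f$ has a continuous, linear and measurable extension to $\mathbf D_\phi$.*
- *(c) With $Y_i:=\dot f(1_{[X_i,\infty)}-F)$ and $S_n:=Y_1+\dots+Y_n$, the finite-dimensional distributions of $(a_nS_{\lfloor ns\rfloor}/n)_{s\ge0}$ converge to those of a process $Z$.*
- *(d) Every nontrivial linear combination of $\Delta_l:=Z(l/m)-Z((l-1)/m)$, $l=1,\dots,m$, is a.s. nonzero.*
- *(e) The increments of $Z$ are ergodic under time shifts.*

*Then:*

- *(i) Under (a)–(d), $(T,V)$ has a scaling limit with $\xi(s,t)=(Z(t)-Z(s))/(t-s)$, and $\rho$ has a continuous distribution function.*
- *(ii) Under (a)–(e), subsampling is consistent and $\mathbb P[f(F)\in C_n(\widehat L_{n,b_n})]\to1-\alpha$ for every admissible $(b_n)$.*

**Proof.** Theorem C.4(ii) in Beutner and Zähle (2016a) states that (a) and (b) imply
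$$a_n(T_n-\theta-S_n/n)\to0\quad\text{in probability.}\tag{3}$$
By stationarity, (3) holds on any sequence of windows whose lengths tend to infinity.

The sequence $a_kS_k/k$ is tight, and $k/a_k$ is regularly varying with index $1-\kappa>0$. Hence $a_nS_{k_n}/n\to0$ in probability whenever $k_n=o(n)$. So moving the endpoints of a window by $o(n)$ has no effect in the limit. Extend $Z$ to $\mathbb R$ with stationary increments. Then (c) and (3) give the convergence in Definition 2.1, with $\xi$ as stated and
$$\eta(0,1)=\sum_{l=1}^m|m\Delta_l-Z(1)|.$$
This is a.s. positive by (d).

If $\rho=r$, then $Z(1)-r\sum_le_l(m\Delta_l-Z(1))=0$ for some signs $e_l$. For each choice of signs this is a nontrivial linear combination of the $\Delta_l$, as one sees by taking all $\Delta_l$ equal. So $\mathbb P[\rho=r]=0$. Since $\zeta$ is a function of the increments of $Z$, assertion (ii) follows from Theorem 3.1. □

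Conditions (a) and (b) are those of the quasi-Hadamard delta-method. They enter only through (3), so the corollary holds for every asymptotically linear estimator. The following examples illustrate (c)–(e).

**Example 4.2 (Short memory).** If $Z$ is Gaussian and not identically zero, it is a fractional Brownian motion with Hurst index $1-\kappa$. Then (d) and (e) are automatic. In particular, every sequence $(Y_i)$ that obeys Donsker's theorem with a positive variance is covered, whether or not it is mixing.

In that case take $T_n=S_n/n$ and $v_b=b^{-1/2}$. By Theorem 3.1(i), a multiple of the interquartile range of $\widehat L_{n,b_n}$ consistently estimates the long-run standard deviation. Müller (2007) showed that no equivariant estimator achieves this for all triangular arrays with a Brownian limit. The restriction to a single stationary sequence makes the difference. ◇

**Example 4.3 (Long memory).** Suppose that a reduction principle holds:
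$$a_n\Big\|\widehat F_n-F-\psi\,\frac1n\sum_{i=1}^nU_i\Big\|_\phi\to0\quad\text{in probability.}$$
Here $\psi\in\mathbf D_\phi$, the sequence $(X_i,U_i)$ is stationary, and $a_nn^{-1}\sum_{i\le ns}U_i$ converges in finite-dimensional distributions to a Hermite process. Such results are known for functions of Gaussian sequences (Dehling and Taqqu, 1989; Buchsteiner, 2015) and for linear processes (Beutner, Wu and Zähle, 2012).

Then (c) holds, and $Z$ is $\dot f(\psi)$ times that Hermite process. Its increments are shift-equivariant functionals of a white noise, which gives (e). If $\dot f(\psi)\neq0$, each combination in (d) is a multiple Wiener integral of positive variance. It therefore has a density (Shigekawa, 1980). So all admissible block lengths work, and neither the memory parameter nor the Hermite rank has to be known. ◇

**Example 4.4 (Heavy tails).** For the sample mean, (3) is trivial. Stable Lévy motions and linear fractional stable motions have increments that are shift-equivariant functionals of an independently scattered stationary noise. So they satisfy (e).

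Harmonizable stable limits are not ergodic (Cambanis, Hardin and Weron, 1987). For such limits one can use Theorem 3.1(iii). Its condition (c) holds whenever the increments of $Z$ over disjoint intervals have joint densities. ◇

## 5 Further resampling results for stationary sequences

### 5.1 The block bootstrap

Let $(Y_i)$ be a centered, square integrable, strictly stationary sequence in a separable Hilbert space $\mathbf H$. Denote its partial sums by $S_n$ and its sample mean by $\overline Y_n$. The circular block bootstrap draws $k_n:=\lfloor n/b_n\rfloor$ independent, uniformly placed blocks of length $b_n$ from the periodically extended sample. Let $\overline Y_n^*$ be the mean of the $k_nb_n$ resampled values. Let $d_2$ denote the quadratic Wasserstein distance.

**Theorem 5.1.** *Assume:*

- *(a) The finite-dimensional distributions of $(n^{-1/2}S_{\lfloor ns\rfloor})_{s\ge0}$ converge to those of an $\mathbf H$-valued Brownian motion $W$.*
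- *(b) $\mathbb E\|S_n\|^2/n\to\mathbb E\|W(1)\|^2$.*

*Then for every admissible $(b_n)$ the conditional law of $\sqrt n(\overline Y_n^*-\overline Y_n)$ given the sample converges to $\gamma:={\rm law}\{W(1)\}$ in $d_2$, in probability.*

Earlier results assume strong mixing (Radulović, 1996) or near epoch dependence (Dehling, Sharipov and Wendler, 2015). The passage from subsampling to the bootstrap below follows Bickel and Freedman (1981) and Tewes, Politis and Nordman (2019).

**Proof.** Take $R_{b,0}=S_b/\sqrt b$ in (2). The average of $h(R_{b,i})$ over $i<Kb$ is the mean of $b$ shifted copies of $K^{-1}\sum_{j<K}h(R_{b,jb})$. By Minkowski's inequality and (a),
$$\limsup_b\sigma_h(b,Kb)\le\|h\|_\infty/\sqrt K.$$
So $L_{n,b_n}\to\gamma$ in probability by Proposition 3.2. By (a) and (b) the variables $\|S_b\|^2/b$ are uniformly integrable. Truncation then shows that the second moment of $L_{n,b_n}$ converges in probability to that of $\gamma$.

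Let $\gamma_n$ be the conditional law of $b_n^{-1/2}$ times a circular block sum. The blocks that wrap around have total weight less than $b_n/n$. By (b), their contribution to the second moment has expectation $O(b_n/n)$. Hence $\gamma_n$ also converges to $\gamma$ together with its second moment. This is equivalent to $d_2(\gamma_n,\gamma)\to0$ in probability (Bickel and Freedman, 1981, Lemma 8.3). The mean $\sqrt{b_n}\,\overline Y_n$ of $\gamma_n$ tends to zero, so the same convergence holds for the centered law $\gamma_n^0$.

Given the sample, $\sqrt{k_nb_n}(\overline Y_n^*-\overline Y_n)$ is $k_n^{-1/2}$ times a sum of $k_n$ independent variables with law $\gamma_n^0$. Couple these optimally and independently with variables of law $\gamma$. By orthogonality, the two normalized sums have $L^2$-distance $d_2(\gamma_n^0,\gamma)$. The second sum has law $\gamma$, and $k_nb_n/n\to1$. □

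**Example 5.2 (Distortion risk functionals).** Let $g:[0,1]\to[0,1]$ be continuous and concave with $g(0)=0$ and $g(1)=1$, and put
$$f_g(F):=\int_{-\infty}^0g(F(x))\,dx-\int_0^\infty\big(1-g(F(x))\big)\,dx.$$
Assume that $f_g(F)$ is finite, that $0<F<1$, and that $g$ is differentiable at $F(x)$ for a.e. $x$. Let $\mathbf H:=L^2(w(x)\,dx)$, where $w>0$ and $\int(g(F)/F)^2w^{-1}\,dx<\infty$.

By concavity, $|g(F+\varepsilon_nu_n)-g(F)|/\varepsilon_n\le|u_n|\,g(F)/F$. If $u_n\to u$ in $\mathbf H$, the right-hand side converges in $L^1(dx)$ by the Cauchy–Schwarz inequality. Dominated convergence along subsequences shows that $f_g$ is quasi-Hadamard differentiable tangentially to $\mathbf H\langle\mathbf H\rangle$. The derivative $u\mapsto\int g'(F)u\,dx$ is continuous and linear.

For such a functional, Theorem 3.1(iii) in Beutner and Zähle (2016a) transfers bootstrap consistency in probability from $\widehat F_n$ to the plug-in estimator. So if $Y_i:=1_{[X_i,\infty)}-F$ satisfies the assumptions of Theorem 5.1, the circular bootstrap is consistent for $f_g(\widehat F_n)$ for all admissible block lengths. We do not claim convergence of the bootstrapped empirical process in $\mathbf D_\phi$. ◇

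### 5.2 Arbitrary statistics of Gaussian sequences

We now drop the scaling limit. Call an admissible sequence $(b_n)$ *universal* for $(X_i)$ if $L_{n,b_n}\to\mu$ in probability for every choice of real measurable maps $r_b$ in (2) with $R_{b,0}\leadsto\mu$. Universality passes from $(X_i)$ to $(G(X_i))$ for every measurable $G$. By inequality (7) below, it implies consistency of $\widehat L_{n,b_n}$ whenever $a_n(T_n-\theta,V_n)$ has a limit with an a.s. positive second component.

Let $(X_i)$ be a centered stationary Gaussian sequence with spectral measure $\nu\ne0$ on the circle. Let $B(\lambda_0,r)$ be the closed arc with center $\lambda_0$ and radius $r$. Let $\mathcal P_b$ consist of the complex polynomials $p(\lambda)=\sum_{j=0}^{b-1}p_je^{\mathrm ij\lambda}$. Put
$$\omega_\nu(b,n):=\sup\Big\{\int_{B(\lambda_0,1/n)}|p|^2\,d\nu:\ \lambda_0\in[-\pi,\pi],\ p\in\mathcal P_b,\ \int|p|^2\,d\nu=1\Big\}.$$
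The measure $\nu$ is *doubling* if $\nu(B(\lambda,2r))\le C\nu(B(\lambda,r))$ for all $\lambda$ and $r>0$.

**Theorem 5.3.**

- *(i) An admissible sequence $(b_n)$ is universal if and only if $\omega_\nu(b_n,n)\to0$.*
- *(ii) If $\nu$ is doubling, every admissible sequence is universal.*

Part (ii) covers all spectral densities comparable to a finite product $\prod_j|e^{\mathrm i\lambda}-e^{\mathrm i\lambda_j}|^{-2d_j}$ with distinct points $e^{\mathrm i\lambda_j}$ and $d_j<1/2$. This includes ordinary, seasonal and negative memory. No smoothness of the density is needed.

**Proof.** Part (ii) follows from (i) and Lemma A.1. To prove (i), write $b=b_n$ and $N=n-b+1\ge n/2$. The kernel $K_N(x):=|N^{-1}\sum_{k<N}e^{\mathrm ikx}|^2$ satisfies
$$K_N(x)\le\min\{1,\pi^2/(Nx)^2\}\ \text{ for }|x|\le\pi,\qquad K_N(x)\ge1/2\ \text{ for }|x|\le2/N.\tag{4}$$

*Sufficiency.* Cover the circle by consecutive arcs of radius $1/n$ and use the first bound in (4). This gives an absolute constant $C$ such that for all $p\in\mathcal P_b$ and all $x$,
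$$\int K_N(\lambda+x)|p(\lambda)|^2\,\nu(d\lambda)\le C\omega_\nu(b,n)\int|p|^2\,d\nu.\tag{5}$$

Let $g$ be a square integrable function of $X_1,\dots,X_b$, and let $g_k$ be its shift by $k$. Suppose first that $g$ lies in the Wiener chaos of order $r\ge1$. Then $g$ is a linear combination of Wick products of $r$ of the variables $X_1,\dots,X_b$. Hence
$$\mathbb E[g_kg]=r!\int e^{\mathrm ik(\lambda_1+\dots+\lambda_r)}|q(\lambda_1,\dots,\lambda_r)|^2\,d\nu^{\otimes r}$$
for a symmetric polynomial $q$ that belongs to $\mathcal P_b$ in each variable. Apply (5) to $\lambda_1$, with the other variables fixed. We obtain
$${\rm Var}\Big[\frac1N\sum_{k<N}g_k\Big]=r!\int K_N(\lambda_1+\dots+\lambda_r)|q|^2\,d\nu^{\otimes r}\le C\omega_\nu(b,n)\,{\rm Var}[g].$$
The constant does not depend on $r$. The chaoses are orthogonal and shift-invariant, so the inequality holds for every $g$. Taking $g=h(R_{b,0})$ proves sufficiency.

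*Necessity.* Suppose that $\omega_\nu(b_n,n)>\delta>0$ along a subsequence, on which we may assume $b_n$ to be strictly increasing. For these $n$ choose $p\in\mathcal P_b$ such that $\nu_p:=|p|^2\nu$ is a probability measure that gives mass at least $\delta$ to an arc of radius $1/n$. Put $W_k:=\sum_jp_jX_{k+j+1}$. By Isserlis' formula,
$${\rm Cov}(|W_k|^2,|W_l|^2)=|\mathbb E W_k\overline{W_l}|^2+|\mathbb EW_kW_l|^2\ge\Big|\int e^{\mathrm i(k-l)\lambda}\,\nu_p(d\lambda)\Big|^2.$$
With the second bound in (4) it follows that
$${\rm Var}\Big[\frac1N\sum_{k<N}|W_k|^2\Big]\ge\iint K_N(\lambda-\lambda')\,\nu_p(d\lambda)\,\nu_p(d\lambda')\ge\delta^2/2.\tag{6}$$

Let $H_b$ be the distribution function of $|W_0|^2$. It is continuous and strictly increasing on $[0,\infty)$. So $R_{b,0}:=H_b(|W_0|^2)$ is uniform on $[0,1]$. For the remaining values of $b$, let $R_{b,0}$ be any uniformly distributed function of $X_1$.

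Assume that $(b_n)$ is universal. Then, along the subsequence, the empirical distribution function $\widehat H$ of $|W_0|^2,\dots,|W_{N-1}|^2$ satisfies $\sup|\widehat H-H_b|\to0$ in probability. Since $\mathbb E|W_0|^8\le105$, we also have $\|\widehat H(x)-H_b(x)\|_{L^2}\le\min\{1,11x^{-2}\}$. By dominated convergence,
$$\Big\|\frac1N\sum_{k<N}|W_k|^2-1\Big\|_{L^2}\le\int_0^\infty\|\widehat H(x)-H_b(x)\|_{L^2}\,dx\to0.$$
This contradicts (6). □

**Example 5.4 (The covariance decay alone does not suffice).** Let $d\in(0,1/2)$. Suppose that the covariance at lag $k$ is asymptotic to $ck^{2d-1}$, and that the spectral density is bounded away from zero. Then $\sup|p|^2\le Cb\int|p|^2d\nu$ on $\mathcal P_b$. Moreover,
$$\nu(B(\lambda_0,1/n))\le2\int K_n(\lambda-\lambda_0)\,\nu(d\lambda)\le Cn^{2d-1}.$$
So admissible sequences with $b_n=o(n^{1-2d})$ are universal. This is the order that appears in Bai, Taqqu and Zhang (2016). We show that it cannot be improved.

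Let $(b_n)$ be admissible with $b_n/n^{1-2d}\to\infty$. Let $\Phi_N:=NK_N$ be the Fejér kernel. Put $\varphi_0(\lambda):=|1-e^{\mathrm i\lambda}|^{-2d}$ and
$$\varphi_j:=\varphi_{j-1}+\beta_j^{-1}\big(\Phi_{n_j}(\cdot-\lambda_j)+\Phi_{n_j}(\cdot+\lambda_j)\big),\qquad\beta_j:=b_{n_j},$$
where $\lambda_j$ and $n_j$ are chosen inductively. The choices below keep the total mass bounded. So we can first pick $\lambda_j\in[1,2]$ with $\varphi_{j-1}(\lambda_j)\le C_1$, for a constant $C_1$ independent of $j$. Then we pick $n_j$ so large that $\beta_j\ge2\beta_{j-1}$, $2^jn_j^{1-2d}\le\beta_j\le n_j$, and
$$\int\Phi_{\beta_j}(\lambda-\lambda_j)\varphi_{j-1}(\lambda)\,d\lambda\le2\pi(C_1+1).$$
The last requirement can be met by Fejér's theorem.

Let $\nu$ have density $\lim_j\varphi_j$. The added terms change the covariance at lag $k$ by at most $4\pi\sum_{n_j>k}\beta_j^{-1}=o(k^{2d-1})$. Now take $p\in\mathcal P_{\beta_j}$ with $|p|^2=\Phi_{\beta_j}(\cdot-\lambda_j)\le\beta_j$. Then $\int|p|^2d\nu\le2\pi(C_1+1)+8\pi$. By (4), the integral over $B(\lambda_j,1/n_j)$ is at least $1/2$. So $(b_n)$ is not universal. In contrast, Theorem 3.1 allows this $(b_n)$ for every estimator with an ergodic scaling limit. ◇

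### 5.3 Arbitrary statistics of linear processes

Let $X_t=\sum_{j\ge0}c_j\varepsilon_{t-j}$, where the $\varepsilon_t$ are i.i.d. with mean zero and variance one.

**Theorem 5.5.** *Let $d\in[0,1/2)$, and assume:*

- *(a) $\varepsilon_0$ has an absolutely continuous density $q$ with $I:=\int(q')^2/q<\infty$.*
- *(b) $c_j=O(j^{d-1})$ and $c_{j+1}-c_j=O(j^{d-2})$.*
- *(c) The spectral density is at least $c|1-e^{\mathrm i\lambda}|^{-2d}$ for some $c>0$.*

*Then $\sigma_h(b,N)^2\le C\|h\|_\infty^2(b/N)^{1/2-d}$ for all $b\le N$ and all measurable $r_b$ and $h$, where $C$ depends only on the process. In particular, every admissible sequence is universal.*

Conditions (b) and (c) hold for causal fractional ARIMA processes whose moving average polynomial has no zero on the unit circle. The idea of absorbing the remote past into a shift of the innovations is familiar from proofs of strong mixing (Gorodetskii, 1977; Pham and Tran, 1985).

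**Proof.** Let $k\ge b$. Write $\mathbf X:=(X_1,\dots,X_b)^\top=A\mathbf e+\mathbf U$, where
$$\mathbf e:=(\varepsilon_t)_{-k<t\le b},\qquad\mathbf U:=\sum_{j\ge k}y_j\varepsilon_{-j},\qquad y_j:=(c_{j+1},\dots,c_{j+b})^\top.$$
The covariance matrix of $\mathbf X$ is $\Sigma=AA^\top+\Sigma'$ with $\Sigma':=\sum_{j\ge k}y_jy_j^\top$. It is invertible by (c).

We first bound $\tau:={\rm tr}(\Sigma^{-1}\Sigma')=\sum_{j\ge k}y_j^\top\Sigma^{-1}y_j$. Extend $y_j$ to a sequence $u$ on $\mathbb Z$ that decreases linearly to zero over $b$ steps on either side. Let $\nabla u$ be its sequence of differences. By (b) and $j\ge b$,
$$\|u\|_2^2\le Cb\,j^{2d-2},\qquad\|\nabla u\|_2^2\le Cb^{-1}j^{2d-2}.$$
For $x\in\mathbb R^b$ we have $\langle x,y_j\rangle=\langle x,u\rangle$. Parseval's identity, (c), and the Cauchy–Schwarz and Hölder inequalities give
$$y_j^\top\Sigma^{-1}y_j=\sup_{x\neq0}\frac{\langle x,u\rangle^2}{x^\top\Sigma x}\le C\int|\hat u(\lambda)|^2|1-e^{\mathrm i\lambda}|^{2d}\,d\lambda\le C\|u\|_2^{2-2d}\|\nabla u\|_2^{2d}\le Cb^{1-2d}j^{2d-2}.$$
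Thus $\tau\le C(b/k)^{1-2d}$.

Suppose that $\tau\le1/2$. Then $\Sigma'\le\tau\Sigma$, and so $AA^\top\ge\Sigma/2$. The vector $\mathbf z:=A^\top(AA^\top)^{-1}\mathbf U$ is independent of $\mathbf e$ and satisfies
$$\mathbf X=A(\mathbf e+\mathbf z),\qquad\mathbb E\|\mathbf z\|^2={\rm tr}\big((AA^\top)^{-1}\Sigma'\big)\le2\tau.$$
Let $g$ be measurable with $|g|\le1$, and let $z$ be deterministic. Differentiate the density of $\mathbf e+sz$ in $s\in[0,1]$. The scores $(q'/q)(\varepsilon_t)$ are independent and centered, so
$$\big|\mathbb E g(A(\mathbf e+z))-\mathbb Eg(A\mathbf e)\big|\le\mathbb E\Big|\sum_tz_t\frac{q'}{q}(\varepsilon_t)\Big|\le\sqrt I\,\|z\|.$$
Hence $\mathbb E[g(\mathbf X)\mid\varepsilon_t,\,t\le-k]$ has variance at most $2I\tau$. It follows that the covariance of $g(\mathbf X)$ with its shift by $k+b$ is at most $C(b/k)^{1/2-d}$ in absolute value.

If $\tau>1/2$, this bound is trivial after enlarging $C$. Bound the covariances at lags below $2b$ by one, and average over all lags. This gives the assertion. □

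Some assumption like (a) is needed. Take $c_j=2^{-j}$ and symmetric $\pm1$ innovations (cf. Andrews, 1984). Then $X_1$ a.s. determines all past innovations. Let $r_b$ be the normalized sum of the last $m_b$ of them, where $m_{b_n}/n\to\infty$. It is asymptotically standard normal. But the differences between its values on the windows of the sample tend to zero, so no admissible sequence is universal.

## 6 Proofs of Proposition 3.2 and Theorem 3.1

**Proof of Proposition 3.2.** Let $h$ be bounded and Lipschitz. The expectation of $\int h\,dL_{n,b_n}$ tends to $\int h\,d\mu$. So convergence in probability is equivalent to $\sigma_h(b_n,n-b_n+1)\to0$.

Split $\{0,\dots,N-1\}$ into intervals of length $Kb$ and a remainder. Stationarity and Minkowski's inequality give
$$\sigma_h(b,N)\le\sigma_h(b,Kb)+\|h\|_\infty Kb/N.$$
Hence $\limsup_n\sigma_h(b_n,n-b_n+1)\le\limsup_b\sigma_h(b,Kb)$ for every $K$. This proves sufficiency.

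Conversely, suppose that the infimum in the proposition exceeds $\delta>0$. Choose $\beta_K\uparrow\infty$ with $\sigma_h(\beta_K,K\beta_K)>\delta$. Put $b_n:=\beta_K$ if $n=(K+1)\beta_K-1$, and $b_n:=\lfloor\sqrt n\rfloor$ otherwise. This sequence is admissible, and $\sigma_h(b_n,n-b_n+1)>\delta$ infinitely often. □

**Proof of Theorem 3.1.** We begin with two preparations.

First, take $R_{b,i}:=R(i,i+b)$ in (2). Let $h$ be bounded by one and Lipschitz with constant one. Corresponding atoms of $\widehat L_{n,b}$ and $L_{n,b}$ differ by $(T_n-\theta)/V(i,i+b)$. So for all $\varepsilon,\delta>0$,
$$\mathbb E\Big|\int h\,d\widehat L_{n,b}-\int h\,dL_{n,b}\Big|\le\varepsilon+2\,\mathbb P[a_bV_b\le\delta]+2\,\mathbb P[a_b|T_n-\theta|>\varepsilon\delta].\tag{7}$$
As $\min\{b,n/b\}\to\infty$, we have $a_b/a_n\to0$ by Potter's bounds. Moreover, $a_n(T_n-\theta)$ is tight and $a_bV_b\leadsto\eta(0,1)>0$. So the left-hand side of (7) tends to zero in this regime.

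Second, the shifts act on $L^2(\sigma(\zeta))$ as a unitary group $(U_u)$, which is strongly continuous by Lemma 2.2. Put $A_K:=K^{-1}\int_0^KU_u\,du$. By the mean ergodic theorem, $A_K$ converges strongly to $P:=\mathbb E[\,\cdot\mid\mathcal I]$. Also $PA_K=P$.

(i): By Definition 2.1 and dominated convergence, as $b\to\infty$,
$$\sigma_h(b,Kb)^2=\frac1{K^2}\int_0^K\!\!\int_0^K{\rm Cov}\big(h(R_{b,\lfloor sb\rfloor}),h(R_{b,\lfloor tb\rfloor})\big)\,ds\,dt\longrightarrow{\rm Var}[A_Kh(\rho)].$$
The infimum of the right-hand side over $K$ equals ${\rm Var}[Ph(\rho)]$. This vanishes for all bounded Lipschitz $h$ if and only if $\rho$ is independent of $\mathcal I$. Now apply Proposition 3.2 and (7).

(ii): Let $G$ be the distribution function of $\rho$. By (i), (b) and Pólya's theorem,
$$\widehat L_{n,b_n}((-\infty,R_n])=G(R_n)+o_{\mathbb P}(1).$$
This converges in distribution to a uniform variable on $[0,1]$, which gives the coverage.

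Since (i) holds for every admissible sequence, $\mathbb E\,d_{\rm BL}(\widehat L_{n,b},{\rm law}\{\rho\})\to0$ as $\min\{b,n/b\}\to\infty$. For each $K$, the number of $j\le\log_2n$ for which $b=\lfloor n2^{-j}\rfloor$ satisfies $\min\{b,n/b\}<K$ is bounded in $n$. By convexity of $d_{\rm BL}$ it follows that $\widehat M_{n,J_n}\to{\rm law}\{\rho\}$ in probability. The coverage follows as before.

(iii): Let $D$ be the unitary operator induced by the dilation with $c=1/2$. Then $DU_u=U_{u/2}D$. Hence $DA_K=A_{K/2}D$, and so $DP=PD$. Let $Q$ be the orthogonal projection onto the fixed vectors of $D$. It is the strong limit of $J^{-1}\sum_{j=1}^JD^j$, and it therefore commutes with $P$. Thus $QP=\mathbb E[\,\cdot\mid\mathcal J]$, where $\mathcal J$ consists of the events that are a.s. invariant under the shifts and under this dilation. Let $\Lambda$ be a regular conditional law of $\rho$ given $\mathcal J$.

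We claim that $\Lambda$ is a.s. atomless. Suppose not. Let $x$ be the leftmost atom of maximal mass of $\Lambda$, and put $x:=0$ if there is no atom. Then $x$ is $\mathcal J$-measurable, hence shift-invariant, and $\mathbb P[\rho=x]=\mathbb E\Lambda(\{x\})>0$. By Poincaré's recurrence theorem, $\mathbb P[\rho(0,1)=x=\rho(k,k+1)]>0$ for some $k\in\mathbb N$. This contradicts (c). Consequently $\Lambda((-\infty,\rho])$ is uniform on $[0,1]$.

Next let $M_{n,J}$ be defined like $\widehat M_{n,J}$, with $L$ in place of $\widehat L$. For $b=\lfloor n2^{-j}\rfloor$ and bounded Lipschitz $h$,
$$\int h\,dL_{n,b}=\frac n{n-b+1}\int_0^{(n-b+1)/n}h(R_{b,\lfloor ns\rfloor})\,ds.$$
Mixed moments of $\arctan R_n$ and finitely many such variables are multiple integrals of expectations of bounded products. By Definition 2.1 and dominated convergence, they converge to the corresponding moments of $\arctan\rho$ and of the variables
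$$\frac1{1-2^{-j}}\int_0^{1-2^{-j}}h\big(\rho(s,s+2^{-j})\big)\,ds=D^jA_{2^j-1}h(\rho).$$
All these variables are bounded. So for fixed $J$, jointly for finitely many $h$,
$$\Big(R_n,\int h\,dM_{n,J}\Big)\leadsto\Big(\rho,\ \frac1J\sum_{j=1}^JD^jA_{2^j-1}h(\rho)\Big).\tag{8}$$
Since $A_{2^j-1}h(\rho)\to Ph(\rho)$ and $D$ is an isometry, as $J\to\infty$,
$$\frac1J\sum_{j=1}^JD^jA_{2^j-1}h(\rho)\longrightarrow QPh(\rho)=\int h\,d\Lambda\quad\text{in }L^2.\tag{9}$$
Averaging (7) over $j$ gives
$$\lim_{J\to\infty}\limsup_{n\to\infty}\mathbb E\Big|\int h\,d\widehat M_{n,J}-\int h\,dM_{n,J}\Big|=0.\tag{10}$$

Now suppose that (iii) fails. Then there are $\varepsilon>0$ and $J_k\to\infty$ such that, for each $k$, the coverage error exceeds $\varepsilon$ for infinitely many $n$. Fix a countable family of bounded Lipschitz functions whose integrals generate the weak topology on the probability measures on $\mathbb R$. By (8)–(10), applied to this family, we can pick such values $n_k$ growing so fast that
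$$\big(R_{n_k},\widehat M_{n_k,J_k}\big)\leadsto(\rho,\Lambda).$$
The map $(r,L)\mapsto L((-\infty,r])$ is continuous at every pair with $L$ atomless. Hence $\widehat M_{n_k,J_k}((-\infty,R_{n_k}])$ converges in distribution to a uniform variable. So the coverage tends to $1-\alpha$ along $(n_k,J_k)$, a contradiction. □

## Appendix A Polynomials and doubling measures

The following lemma belongs to the circle of weighted polynomial inequalities of Mastroianni and Totik (2000). We include a proof, which also applies to singular measures.

**Lemma A.1.** *If $\nu$ is doubling, there are $C,\delta>0$ such that $\omega_\nu(b,n)\le C(b/n)^\delta$ for all $b\le n$.*

**Proof.** Put $m(\lambda):=\nu(B(\lambda,1/b))>0$, and let $|\cdot|$ denote the distance on the circle. Iterating the doubling condition gives an $s>0$ with
$$m(\lambda)\le C(1+b|\lambda-\lambda'|)^s\,m(\lambda').\tag{11}$$
Doubling also implies that the two arcs adjacent to a short arc, and of the same length, carry at least a fixed fraction of its mass. Iterating this gives a $\delta>0$ with
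$$\nu(B(\lambda,1/n))\le C(b/n)^\delta m(\lambda).\tag{12}$$

Let $\chi$ be smooth and compactly supported with $\chi=1$ on $[-1,1]$. Put $k_b(x):=(2\pi)^{-1}\sum_j\mathrm ij\chi(j/b)e^{\mathrm ijx}$. Then $p'=k_b*p$ for $p\in\mathcal P_b$. By Poisson summation, $|k_b(x)|\le Cb^2(1+b|x|)^{-s-2}$.

Let $M:=\sup_\lambda|p(\lambda)|^2m(\lambda)$. The kernel bound and (11) give
$$|p'(\lambda)|\le Cb\,(M/m(\lambda))^{1/2}.$$
Choose $\lambda_*$ with $|p(\lambda_*)|^2m(\lambda_*)\ge M/2$. By (11), $|p'|\le Cb|p(\lambda_*)|$ on $B(\lambda_*,1/b)$. So $|p|\ge|p(\lambda_*)|/2$ on $B(\lambda_*,c/b)$, for a constant $c>0$. By doubling, this arc has mass at least $m(\lambda_*)/C$. Therefore $M\le C\int|p|^2d\nu$.

Finally, (11) and (12) yield, for every $\lambda_0$,
$$\int_{B(\lambda_0,1/n)}|p|^2\,d\nu\le CM\,\frac{\nu(B(\lambda_0,1/n))}{m(\lambda_0)}\le C(b/n)^\delta\int|p|^2\,d\nu.\qquad□$$
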